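# Quadratically many monotonic homotopy moves tighten curves on every orientable surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every multicurve with $n$ crossings on a compact orientable surface can be put in minimal position by at most $17n^2$ homotopy moves, none of which increases the number of crossings. The bound is independent of the surface, and it is optimal up to a constant factor on every such surface of nonpositive Euler characteristic. The previous bounds, due to Chang and de Mesmay, were $O((g+b)n^3)$ for genus $g$ with $b>0$ boundary components and $O(n^5\log^3 g/g^2+gn^3)$ for closed surfaces of genus $g\ge2$. They did not cover the torus.

## 1. Introduction

All surfaces are compact and orientable. A *curve system* $\gamma$ on a surface $\Sigma$ is a finite family of closed curves and arcs in general position, where the arcs have distinct endpoints on $\partial\Sigma$. It is a *multicurve* if it has no arcs. Homotopies fix endpoints unless we say otherwise. Let $\operatorname{cr}_\Sigma(\gamma)$ be the least number of crossings of a system homotopic to $\gamma$. The system $\gamma$ is *tight* if it attains this minimum.

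The *monotonic homotopy moves* are the removal of an empty monogon ($1\to0$), the removal of an empty bigon ($2\to0$), and the *flip* of an empty triangle ($3\to3$). Ambient isotopies are not counted as moves. As in [CM], a closed component that has no crossings and bounds an empty disc is discarded.

### Previous results

Hass and Scott [HS94] and de Graaf and Schrijver [GS] proved that finitely many monotonic moves suffice to tighten a multicurve. The best general bounds I know of are those of Chang and de Mesmay [CM, Theorem 1.1].

| Surface | Bound in [CM] | This paper |
|---|---|---|
| genus $g$, with $b>0$ boundary components | $O((g+b)n^3)$ | $7n^2$ |
| closed, genus $g\ge2$ | $O(n^5\log^3g/g^2+gn^3)$ | $9n^2$ |
| torus | not covered | $17n^2$ |

Chang and Erickson [CE] proved an $\Omega(n^2)$ lower bound on the torus. Chang et al. [CE+] proved that $\Omega(n^2)$ moves are needed in the worst case on every surface of nonpositive Euler characteristic, even when moves that create crossings are allowed. They also proved that, when such moves are allowed, $O(n^4)$ moves suffice for a single closed curve.

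Quadratic upper bounds were known in special cases, such as curves homotopic to simple curves [HS85, CE]. For a closed curve in the plane, $\Theta(n^{3/2})$ monotonic moves are needed in the worst case [CE, ACF]. Dubois [D] gives fast algorithms for computing a minimal position, but these do not bound the number of moves.

### New result

**Theorem 1.** Every curve system with $n$ crossings on a compact connected orientable surface $\Sigma$ can be tightened by at most $17n^2$ monotonic homotopy moves. If $\partial\Sigma\neq\emptyset$, then $7n^2$ moves suffice. If $\Sigma$ is closed of genus at least two, then $9n^2$ moves suffice.

The lower bound of [CE+] gives the following.

**Corollary 2.** On every compact orientable surface of nonpositive Euler characteristic, the worst-case number of homotopy moves needed to tighten a multicurve with $n$ crossings is $\Theta(n^2)$, whether or not the moves must be monotonic.

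A bound $f(n)$ on monotonic homotopy moves for all multicurves on a surface implies the bound $nf(n)$ on electrical moves ([C, Lemma 7.2]; see also [CM, §5.2]). Hence a graph with $n$ edges on an orientable surface can be reduced as much as possible by $O(n^3)$ facial electrical transformations, whatever the genus and the number of terminals.

### Method

We keep the outline of [CM]: reduce to surfaces with boundary by adding punctures, then repeatedly refine a system of bands containing the curves. The refinement is the pipe expansion of [CDPP, CEX, FT], which we treat as the splitting of an immersed train track. There are three new ingredients.

1. A splitting costs $O(n)$ flips for each crossing that it makes permanent. It costs no flips if it makes no crossing permanent (Lemma 9).
2. The cost of transporting crossings along the bands is paid for by a nondecreasing potential that is bounded by $2n$ (Section 4).
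3. On a closed surface, most of the preparation is done by moving an auxiliary curve, which costs nothing (Section 5). This replaces the hyperbolic curve shortening of [CM] and also handles the torus.

## 2. Local tools

The facts in this section are essentially classical [St, HS85, HS94, CM]. We prove them in the forms we need.

A *strand* of an embedded closed disc $D$ is the closure of a maximal subpath of $\gamma$ in the interior of $D$. It may be a whole closed component. We call $\gamma$ *reduced* if, in every embedded disc whose boundary is in general position with respect to $\gamma$, all strands are simple arcs and any two cross at most once. When $\partial D$ runs along $\gamma$, we apply this property to a slightly larger disc. A *tangle* is a system of arcs in a disc.

**Lemma 3 (Steinitz).** Consider a locally finite family of simple arcs in general position in a rectangle or an infinite strip. Suppose that each arc joins the bottom to the top, and that any two cross at most once. If there is a crossing, then some face is a triangle bounded by two of the arcs and the bottom.

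*Proof.* For a crossing $z$, let $T_z$ be the triangle bounded by the bottom and the two arcs through $z$. Among the crossings that come first from the bottom on at least one of their arcs, choose $z$ so that $T_z$ contains the fewest faces. Say $z\in a\cap b$ is first on $a$.

Suppose the first crossing on $b$ is $z'\ne z$. The arc that enters $T_z$ at $z'$ can leave through neither $a$ nor $b$, so it ends on the bottom of $T_z$. Then $T_{z'}\subsetneq T_z$, a contradiction. So neither side of $T_z$ is crossed, and $T_z$ is a face. ∎

We use two consequences.

* **Sweeping.** Suppose a subpath $\lambda$ of $\gamma$ lies on the boundary of a disc $D$. Suppose the strands of $D$ are simple, cross pairwise at most once, and each have exactly one end on $\lambda$. By Lemma 3 applied repeatedly, $\lambda$ can be pushed across all the interior crossings of $D$, with one flip for each.
* **Wiring diagrams.** A reduced tangle in a rectangle whose strands all run from left to right is isotopic to a *wiring diagram*, that is, a tangle transverse to the vertical segments. To see this, peel off one crossing at a time using Lemma 3.

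**Lemma 4 (Steinitz).** Suppose $\gamma$ has at most $n$ crossings and is not reduced. Then either a component can be discarded, or at most $n$ monotonic moves decrease the number of crossings.

*Proof.* Call an embedded disc a *lens* if its boundary consists of at most two subpaths of $\gamma$, its *sides*. Inside a disc, a closed strand, a nonsimple strand, or two simple strands crossing twice each yield a lens. So there is a lens $D$ that is minimal under inclusion. Describe it with as few sides as possible.

By minimality, no strand of $D$ has both ends on the same closed side. In particular, no strand ends at a corner. Also by minimality, the strands are simple arcs that cross pairwise at most once.

If $D$ has one side, it is therefore empty, and we remove a monogon or discard a component. Otherwise every strand joins the two sides. Sweep one side across the interior crossings, flip one corner past each strand in turn, and remove the empty bigon. The number of moves is at most the number of crossings in $D$. ∎

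To *reduce* a system means to apply Lemma 4 until the system is reduced. In any monotonic process that starts with $n$ crossings, all applications of Lemma 4 together cost at most $n^2$ moves. The lemma also shows that a tight system with no contractible closed component is reduced.

A *half-bigon* is an embedded disc bounded by an arc of the boundary of the surface, its *base*, and two subpaths of $\gamma$ that form a corner at a crossing, its *tip*.

**Lemma 5.** Let $\gamma$ be reduced, and let $D$ be a half-bigon with no endpoint of $\gamma$ in the interior of its base. If $D$ contains $r$ crossings besides its tip, then at most $r$ flips turn it into an empty half-bigon with the same base.

*Proof.* In a slightly larger disc, the two sides lie on simple strands that cross only at the tip. Neither strand continues from the tip into $D$, since it could then neither leave $D$ nor end on the base. Every strand of $D$ therefore joins one side to the other. Sweep one side across the interior crossings, and then flip the tip past each strand. ∎

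The next lemma is a quantitative form of Ringel's theorem; compare [CM, Lemma 3.1].

**Lemma 6.** Two reduced tangles that join the same pairs of endpoints have the same number $m$ of crossings, and they are related by at most $m^2$ flips.

*Proof.* Two strands cross exactly when their endpoints alternate, which gives the first claim. For the second, induct on $m$ plus the number of strands. If some strand has no crossing, make it agree in the two tangles by an isotopy and treat its two sides separately.

Otherwise, choose a boundary interval $I$ whose ends belong to two crossing strands $a,b$ and which contains as few endpoints as possible. Suppose a strand $c$ has an endpoint in the interior of $I$. By minimality $c\neq a,b$. If the other endpoint of $c$ is outside $I$, then $c$ crosses $a$ or $b$. If it is inside $I$, then a strand crossing $c$ has an endpoint inside $I$. Both cases contradict minimality.

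So $a$ and $b$ have adjacent endpoints. In each tangle, empty the half-bigon with base $I$ using at most $m-1$ flips, and cut its tip off the disc. Flips are reversible, so by induction the total is at most $2(m-1)+(m-1)^2\le m^2$. ∎

A *cut system* of a surface $S$ with boundary is a family of disjoint properly embedded arcs, the *cuts*, that divide $S$ into discs, the *pieces*. Each cut gives rise to two *cut sides* of pieces. A curve system is *normal* if no piece contains a closed strand or a strand with both ends on the same cut side.

A component of a normal system traces a nonbacktracking walk in the graph dual to the cuts. We call this walk its *itinerary*. Nonbacktracking walks in a graph are unique in their homotopy classes, up to cyclic shift for closed walks. Therefore homotopic normal systems have the same itineraries, and a normal system has no contractible closed component.

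**Lemma 7.** If a reduced system is not normal, then an ambient isotopy fixing $\partial S$ decreases its number of intersections with the cuts. Hence every reduced system is isotopic to a normal one.

*Proof.* The strands in each piece are simple arcs. Choose an innermost disc $D$ bounded by a strand $\lambda$ and a segment $K$ of a cut side. No strand of $D$ has both ends on $K$, by the choice of $D$. None has both ends on $\lambda$, since the system is reduced. Pushing $K$ across $D$ therefore removes two intersections. Apply the inverse isotopy to the curves. ∎

Finally, we record a standard fact.

**(F)** On an annulus or a torus, a closed curve whose homology class is $p\geq1$ times a primitive class has at least $p-1$ self-crossings. On an annulus, equality holds for the *standard spiral*, which winds around $p$ times and then returns across its own turns. It can be drawn transverse to all cross-sections of the annulus.

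For the lower bound, smooth all $m$ self-crossings, respecting orientations. This gives at most $m+1$ disjoint simple closed curves with the same total class. The noncontractible ones are parallel and primitive, so there are at least $p$ of them.

## 3. Sorting tangles

Let $\Delta$ be a disc with some disjoint closed intervals on its boundary, called *ports*. Let $T$ be a reduced tangle in which every strand joins two different ports. The *expansion* of $\Delta$ consists of

* a thin rectangular *collar* along each port that contains an endpoint, and
* one thin *ribbon* between the collars of each pair of ports joined by a strand.

We draw the ribbons as thickened chords. Two ribbons meet only if their four ports are distinct and alternate around $\partial\Delta$. In that case they cross in one small square, and these squares are disjoint. Let $\Delta'$ be the abstract surface formed by the collars and ribbons, in which distinct ribbons are disjoint. It comes with an immersion into $\Delta$.

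A reduced tangle is *sorted* if it is the image of a system in $\Delta'$ that consists of a wiring diagram in each collar and of disjoint parallel strands along each ribbon.

There is always a sorted tangle joining the same pairs of endpoints as $T$. Order the strands of each ribbon as their endpoints are ordered on one of its two ports, and complete them by straight segments in the collars. Two strands in the same ribbon can then cross only in the other collar. Two strands sharing exactly one port can cross only in its collar. Two strands sharing no port can cross only in a square. So the tangle is reduced.

By Lemma 6, sorting a tangle with $m$ crossings costs at most $m^2$ flips. With four ports we need a sharper bound.

Number the positions in a wiring diagram from top to bottom. Write the diagram as a word read from left to right, in which the letter $s_\ell$ is a crossing between positions $\ell$ and $\ell+1$. Exchanging adjacent letters whose indices differ by at least two is an isotopy.

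**Lemma 8.** In a reduced wiring diagram with $m$ crossings, suppose the strand $a$ that starts at position $r$ crosses all the strands that start at positions $r+1,\dots,r'$. Then at most $m$ flips produce a wiring diagram beginning with $s_rs_{r+1}\cdots s_{r'-1}$. The statement reflected from top to bottom also holds.

*Proof.* Let $Z$ be the set of strands starting at positions $r+1,\dots,r'$, and assume it is nonempty. Let $\lambda$ be the part of $a$ from just after its start to just after its last crossing with $Z$. Let $\lambda'$ be the path with the same ends that first descends across $Z$ near the left side, then runs just below the lower envelope of $Z\cup\{a\}$, and finally rejoins $a$. The paths $\lambda$ and $\lambda'$ bound a disc $D$.

Each strand of $Z$ crosses $\lambda'$ once. Now use that any two strands cross at most once. A strand that starts above $a$, once below all of $Z\cup\{a\}$, stays below all of them. A strand that starts below $Z$, once above a member of $Z\cup\{a\}$, stays above that member. So every strand other than $a$ crosses $\lambda'$ at most once.

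Each such strand also crosses $\lambda$ at most once, so every strand of $D$ joins $\lambda$ to $\lambda'$. Sweep $\lambda$ across the at most $m$ interior crossings of $D$, and then move it to $\lambda'$ by an isotopy. ∎

**Lemma 9 (cost of a splitting).** Let a rectangle have ports $A_1,A_2$ on its left side and $B_1,B_2$ on its right side, numbered from top to bottom. Let $T$ be a reduced tangle with $m$ crossings whose strands all join a left port to a right port. Let $C_{uv}$ be the set of strands from $A_u$ to $B_v$, and put $x=|C_{12}|$ and $y=|C_{21}|$. Then $T$ can be sorted with at most $3xym$ flips.

*Proof.* We may assume $T$ is a wiring diagram. The only ribbons that can cross are those of $C_{12}$ and $C_{21}$.

*Case $xy=0$.* We must sort $T$ by an isotopy alone. By symmetry, assume $y=0$. Let $i$ and $j$ be the numbers of endpoints on $A_1$ and $B_1$. If no strand starts on $A_2$, put all crossings in the collar of $A_1$. Assume from now on that some strand does.

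Read the word from left to right. *Mark* a letter $s_\ell$ if $\ell=i$, or if some earlier marked letter $s_h$ has $|h-\ell|\le1$. Every unmarked letter commutes with all earlier marked letters. So $T$ is isotopic to $UV$, where $U$ is the subword of unmarked letters and $V$ is the subword of marked letters. The word $U$ contains no $s_i$. We claim that $V$ contains no $s_j$.

While reading the original word, let $\tau$ be the smallest position currently occupied by a strand from $A_2$. Initially $\tau=i+1$. It never increases, because a strand from $A_2$ can cross a strand from $A_1$ only upwards. If $\tau\le\ell+1$ just before a letter $s_\ell$, then $\tau\le\ell$ just after it. By induction along the marked letters, $\tau\le\ell$ after every marked $s_\ell$. Since $y=0$, we have $\tau\ge j+1$ at the end. So every marked letter has $\ell\ge j+1$, proving the claim.

Thus $U$ splits into diagrams for the two left collars, and $V$ splits into diagrams for the two right collars. Between $U$ and $V$ the strands are grouped in the order $C_{11},C_{12},C_{22}$. The tangle is sorted.

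*Case $x,y\ge1$.* We build a prefix of the word, each time applying Lemma 8 to the part to the right of the current prefix.

Take the strands of $C_{12}$ one at a time, lowest first. Move each one below the strands of $C_{11}$ that lie beneath it. Lemma 8 applies because those strands end above it. Symmetrically, move the strands of $C_{21}$, highest first, above those of $C_{22}$. After these $x+y$ applications, the prefix $U$ contains no $s_i$, and the strands are in the order $C_{11},C_{12},C_{21},C_{22}$.

Next move each strand of $C_{12}$, lowest first, across all of $C_{21}$. These $x$ applications append an $x\times y$ grid to the prefix. Now all strands bound for $B_1$ lie above all strands bound for $B_2$. The remaining diagram $V$ is reduced, so it contains no $s_j$.

The tangle is now sorted, and the cost is at most $(2x+y)m\le3xym$. ∎

The crossings between ribbons are unavoidable, in the following sense. This is a variant of [CM, Lemmas 4.3 and 4.4].

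**Lemma 10.** Let $\delta$ be normal for a cut system of a surface $S$, and let $\Delta$ be a piece. Take as its ports its cut sides and a small interval around each endpoint of $\delta$ in $\Delta$. Suppose the tangle in $\Delta$ is sorted, with $f$ crossings between different ribbons. Let $S'$ be obtained from $S$ by replacing $\Delta$ with $\Delta'$, and let $\delta'$ be the resulting system in $S'$. Then
$$f+\operatorname{cr}_{S'}(\delta')\le\operatorname{cr}_S(\delta).$$

*Proof.* Let $\delta^*$ be a tight system homotopic to $\delta$ in $S$. It is reduced, so by Lemma 7 we may assume it is normal. It then has the same itineraries as $\delta$. In particular, it has the same number of strands between each pair of ports of $\Delta$.

Replace its tangle in $\Delta$ by a sorted tangle that joins the same pairs of endpoints and is drawn in the same expansion. This does not change the number of crossings, and exactly $f$ of them now lie between different ribbons. The result therefore lifts to a system in $S'$ with $\operatorname{cr}_S(\delta)-f$ crossings. That system passes through the same sequences of pieces, collars and ribbons as $\delta'$, across the same sides. All of these are discs, so it is homotopic to $\delta'$. ∎

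## 4. Surfaces with boundary

Let $\partial\Sigma\ne\emptyset$, and let $\gamma$ initially have $n$ crossings. We prove the bound $7n^2$.

### 4.1 Tracks

A *track* is a possibly disconnected surface $R$, together with an immersion $R\to\Sigma$, of the following kind.

* $R$ is a finite union of *bands*. A band is a rectangle $[0,1]\times J$ or an annulus $S^1\times J$, where $J$ is an interval. Its *cross-sections* are the copies of $J$.
* Rectangular bands are glued at *switches*. At a switch, two band ends, the *branches*, are attached to the top and bottom thirds of another band end, the *trunk*. Every band end either belongs to exactly one switch or is *terminal* and lies in $\partial\Sigma$.
* The immersion is injective except over finitely many disjoint squares, the *overpasses*. In an overpass, two short segments of bands cross transversally. They may belong to the same band.

The track *carries* $\gamma$ if $\gamma$ is the image of a system $\delta$ in $R$ that is transverse to the cross-sections and consists of disjoint parallel strands in each of the two segments of every overpass. The *weight* of a band is the number of strands running along it. We require all weights to be positive, and bands with a terminal end to have weight one. At a switch, the weight of the trunk is the sum of the weights of the branches.

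An overpass between segments of weights $k,k'$ contains a grid of $kk'$ crossings of $\gamma$. All other crossings of $\gamma$ are crossings of $\delta$, and we call them *inner*. Define
$$O=\sum_{\text{overpasses}}kk',\qquad \Phi=\sum_{\text{overpasses}}(k+k').$$
Since all our moves are monotonic, at all times
$$O\le n,\qquad \Phi\le 2O\le 2n.\tag{1}$$
We maintain the invariant
$$O+\operatorname{cr}_R(\delta)\le\operatorname{cr}_\Sigma(\gamma).\tag{2}$$

### 4.2 The initial track

Reduce $\gamma$. Choose a cut system of $\Sigma$ with a single piece $\Delta$, and make $\gamma$ normal by Lemma 7. With ports as in Lemma 10, sort the tangle in $\Delta$. By Lemma 6 this costs at most $n^2$ flips, however often $\gamma$ crosses the cuts.

Replace $\Delta$ by its expansion, gluing the collars in pairs along the cuts. Where a collar meets a single ribbon, concatenate them. Where it meets several ribbons, merge adjacent ones two at a time over short initial segments, to form switches. The result is a track carrying $\gamma$, and Lemma 10 gives (2).

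### 4.3 Splitting a band

Suppose the track has a switch. Let $E$ be a rectangular band of maximum weight $k$. Then $k\ge2$, so neither end of $E$ is terminal. Neither end is a branch, since the trunk there would be heavier. So both ends of $E$ are trunks.

Picture $E$ as running from left to right. Let $\Delta$ be a short segment at its right end that contains no overpass. We split $E$ in two steps.

**Transport.** Move the inner crossings of $E$ along $E$ into $\Delta$, rightmost first. To pass an overpass whose other segment has weight $k'$, a crossing needs $k'$ flips, one for each transverse strand. Afterwards the overpass is again a grid.

Let $t$ be the sum of these weights $k'$ over all passages of $E$ through overpasses. An overpass of $E$ with itself counts as two passages. The transport costs at most $nt$ flips.

The strands of $E\setminus\Delta$ are now parallel. Cut $E\setminus\Delta$ lengthwise between the strands that come from the two left branches. This lengthens those branches and moves the left switch to the left side of $\Delta$.

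Neither $O$ nor $\operatorname{cr}_R(\delta)$ changes, since we have only homotoped $\delta$ in $R$ and cut a notch into $R$ from its boundary. However, **$\Phi$ increases by exactly $t$**. Indeed, let the two left branches have weights $k_1+k_2=k$.

* An overpass of $E$ with another band, of weight $k'$, becomes two overpasses. Its contribution changes from $k+k'$ to $(k_1+k')+(k_2+k')$, an increase of $k'$.
* An overpass of $E$ with itself becomes four overpasses. Its contribution changes from $2k$ to $4k$, an increase of $k$ for each of the two passages.

**Expansion.** The rectangle $\Delta$ is embedded in $\Sigma$, and no other part of the track passes through it. Reduce the tangle in $\Delta$, by applying Lemma 4 inside this disc. Then sort it by Lemma 9, with the four branch ends as ports. Sorting costs at most $3xyn$ flips.

Replace $\Delta$ by its expansion and absorb each collar into the adjacent band. A collar that meets two ribbons becomes the trunk of a switch. A collar that meets one ribbon is concatenated with it. We again have a track carrying $\gamma$. If $xy>0$, it has one new overpass, of weights $x$ and $y$, and otherwise it has none. So **$O$ increases by exactly $xy$**, and $\Phi$ does not decrease.

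To verify (2), cut $R$ along all branch ends and along one cross-section of each annular band. This is a cut system for which $\delta$ is normal and $\Delta$ is a piece. Lemma 10 applies with $f=xy$.

### 4.4 Opening an annulus

Suppose an annular band has weight $k\ge2$. Choose a short segment of it that contains no crossing and no overpass. Cut a thin lengthwise hole in this segment, between the top strand and the others. The annulus becomes three rectangular bands, of weights $1$, $k-1$ and $k$, joined at two switches. This uses no moves and changes neither $O$ nor $\Phi$.

We check that $\operatorname{cr}_R(\delta)$ does not increase. Let $\alpha$ be the component containing the top strand. By (F), we obtain a tight representative in the original annulus by drawing its components as standard spirals in disjoint subannuli. Put the spiral for $\alpha$ in the top subannulus, and place the hole just below its top strand.

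In both this representative and $\delta$, the component $\alpha$ passes above the hole on exactly one of its turns, and all other turns of all components pass below it. So the two systems are homotopic in the opened annulus. Thus (2) is preserved.

### 4.5 Termination and cost

Split a band whenever there is a switch. When there is none, open an annular band of weight at least two, if one exists.

This process terminates. After an opening, the component $\alpha$ runs through a band of weight one. Such a band is never split or opened, so $\alpha$ never again lies in an annular band of larger weight. Hence there are finitely many openings. A splitting replaces $E$ by at least two ribbons with the same total weight, and may then concatenate some bands. It therefore strictly decreases the nonnegative integer $\sum_{\text{bands}}(\text{weight}-1)$.

At the end all weights equal one, so there are no inner crossings. Then $\gamma$ has exactly $O$ crossings, and it is tight by (2).

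The quantities $O$ and $\Phi$ never decrease. By (1), summing over all splittings gives $\sum t\le2n$ and $\sum xy\le n$. The costs are therefore as follows.

| Operation | Total moves, at most |
|---|---|
| all applications of Lemma 4 | $n^2$ |
| the initial sorting | $n^2$ |
| all transports | $n\sum t\le2n^2$ |
| all sortings by Lemma 9 | $3n\sum xy\le3n^2$ |

The total is at most $7n^2$. This proves Theorem 1 for surfaces with boundary. ∎

## 5. Closed surfaces

On the sphere, every multicurve lies in a disc, so a reduced multicurve is empty and $n^2$ moves suffice. From now on, $\Sigma$ is closed and has positive genus.

### 5.1 An auxiliary curve

Each self-crossing of a component of $\gamma$ divides that component into two closed curves. We call these finitely many curves the *loops* of $\gamma$. An arc in a surface $Q$ is *essential* if it is not homotopic into $\partial Q$.

**Lemma 11.** Let $\gamma$ be a reduced multicurve. Let $\sigma$ be a nonseparating simple closed curve that is not freely homotopic, with either orientation, to a loop of $\gamma$. Then $\sigma$ can be isotoped so that, in the surface $Q$ obtained by cutting along $\sigma$, every arc of $\gamma$ is essential.

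*Proof.* Isotope $\sigma$ to cross $\gamma$ as few times as possible. Suppose some arc $a$ in $Q$ is inessential. A lift $\tilde a$ to the universal cover of $Q$ has both endpoints on one boundary line $L$. Let $\theta$ generate the stabilizer of $L$.

Suppose the segment of $L$ between these endpoints does not project injectively. Then the endpoints of $\tilde a$ and $\theta\tilde a$ alternate along $L$, so these two arcs cross. Hence $\tilde a$ contains two points $z$ and $\theta z$. The subarc between them projects to a loop of $\gamma$ homotopic to $\sigma^{\pm1}$, contrary to the hypothesis.

So $a$ is homotopic to an embedded arc $J\subset\partial Q$. Choose a cut system of $Q$ disjoint from $J$. The system induced by $\gamma$ in $Q$ is reduced, so it is isotopic to a normal system. There the itinerary of $a$ is trivial, so $a$ is a strand of a piece and is simple. Hence $a\cup J$ bounds a disc in $Q$.

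Choose an innermost disc $D$ bounded in this way by an arc $a$ of $\gamma$ and an arc $J$ of $\partial Q$. As in Lemma 7, every strand of $D$ joins $a$ to $J$. Pushing $\sigma$ across $D$ removes two intersections, a contradiction. ∎

It follows that a reduced multicurve has no contractible component. Indeed, a curve $\sigma$ as in Lemma 11 exists, because there are only finitely many loops. Every lift of a component follows a nonbacktracking path in the tree dual to the lifts of $\sigma$. A contractible component would therefore miss $\sigma$ and be contractible in $Q$, contradicting Lemma 7.

Below we thicken $\sigma$ to a thin annulus $N$ and identify $Q$ with the closure of $\Sigma\setminus N$. To *expel* a half-bigon of $Q$ that satisfies the hypothesis of Lemma 5, we empty it by that lemma and then push its tip into $N$ by an ambient isotopy. This decreases the number of crossings in $Q$ by one. The arcs in $Q$ and in $N$ change only by homotopies in which their endpoints slide along the boundary.

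### 5.2 Genus at least two

Reduce $\gamma$, at a cost of at most $n^2$ moves. Let $\gamma^*$ be a tight multicurve homotopic to $\gamma$; it is also reduced. We will put both multicurves in positions where they are homotopic in the complement of a nonempty finite set. The multicurve $\gamma^*$ serves only for comparison, so moves applied to it are not counted.

**Step 1: the annulus.** Choose a nonseparating simple closed curve $\sigma$ that satisfies the hypothesis of Lemma 11 for both $\gamma$ and $\gamma^*$, and such that no component is homotopic to a power of $\sigma$. It suffices to avoid finitely many primitive homology classes. Fix $N$ and $Q$. By Lemma 11, after separate ambient isotopies both multicurves satisfy:

**(a)** The part in $N$ consists of arcs joining the two boundary circles, and every arc in $Q$ is essential.

**Step 2: half-bigons.** Reduce the part in $Q$. If it has a half-bigon, take one that is minimal under inclusion. No strand starts in the interior of its base. If such a strand ended in the interior of a side, it would give a smaller half-bigon. If it ended on the base or at the tip, it would give an inessential arc. So we can expel this half-bigon.

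Repeat these two operations. Each application of Lemma 4, and each expulsion, costs at most $n$ moves, preserves (a), and decreases the number of crossings in $Q$. After at most $n^2$ moves we have:

**(b)** The part in $Q$ is reduced and has no half-bigon.

Do the same for $\gamma^*$, which remains tight.

**Step 3: the cuts.** Choose a cut system $\Xi$ of $Q$ with a single piece such that:

**(c)** No cut is homotopic, with endpoints sliding on $\partial Q$, to an arc of $\gamma\cap Q$ or of $\gamma^*\cap Q$.

Such a system exists. The surface $Q$ has positive genus and two boundary circles, so it has a pseudo-Anosov mapping class [FM]. No class of essential simple arcs is periodic under it. A sufficiently high power therefore moves all arcs of a given one-piece cut system off any prescribed finite set of classes.

The piece is a polygon whose sides are alternately cut sides and *boundary sides*, the latter lying in $\partial Q$. Apply to each multicurve an ambient isotopy of $\Sigma$ that preserves $Q$ setwise and minimizes the number of intersections with $\Xi$. This preserves (a), (b) and (c). We claim that it also gives:

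**(d)** The part in $Q$ is normal, and no strand of the piece joins a boundary side to an adjacent cut side.

Normality follows from Lemma 7. If the second assertion fails, choose an innermost corner disc $D$, bounded by a strand $\lambda$, part $J$ of a boundary side, and part $K$ of an adjacent cut side. A strand of $D$ cannot join

* $\lambda$ to $\lambda$, or $J$ to $\lambda$, by (b);
* $J$ to $J$, by (a);
* $K$ to $K$, by normality;
* $J$ to $K$, by the choice of $D$.

So all strands of $D$ join $\lambda$ to $K$. Sliding the end of the cut along $J$ and across $D$ removes one intersection. This isotopy of $Q$ extends to $\Sigma$, and applying its inverse to the multicurve contradicts minimality.

**Lemma 12.** Let $P\subset\partial Q$ be the set of endpoints of the cuts. Then $\gamma$ and $\gamma^*$ are homotopic in $\Sigma\setminus P$.

*Proof.* First work in the universal cover $\tilde Q$ of $Q$. The lifts of the piece, called *tiles*, are the vertices of a tree $\Gamma$ whose edges are the lifts of the cuts. The tiles along a boundary line $L$ form a bi-infinite nonbacktracking path $\Gamma_L$ in $\Gamma$. Each of these tiles has exactly one boundary side on $L$. The two cut sides adjacent to that side correspond to the two edges of $\Gamma_L$ at the tile.

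Consider a lifted arc of either multicurve, running from a boundary line $L$ to a boundary line $L'$. By (a), $L\ne L'$. By (c), no lifted cut joins $L$ to $L'$. So $\Gamma_L$ and $\Gamma_{L'}$ share no edge, and hence share at most one vertex.

By (d), the arc follows a nonbacktracking path in $\Gamma$ whose first edge is not in $\Gamma_L$ and whose last edge is not in $\Gamma_{L'}$. This path meets $\Gamma_L$ only at its first vertex and $\Gamma_{L'}$ only at its last. It is therefore the unique shortest path between $\Gamma_L$ and $\Gamma_{L'}$, possibly a single vertex. Consequently, *the boundary sides containing the endpoints of the arc depend only on $L$ and $L'$.*

Now work in the universal cover of $\Sigma$. The lifts of $\partial N$ divide it into simply connected regions, each a lift of $N$ or of $Q$. Let $\mathcal T$ be the dual tree. Corresponding components of $\gamma$ and $\gamma^*$ have lifts $a,a^*$ that are translated by one period by the same deck transformation $h\neq1$. By (a), each follows a nonbacktracking path in $\mathcal T$. This path is either a single vertex fixed by $h$ or an axis along which $h$ translates.

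Suppose $h$ fixes a vertex. It fixes no edge, since it is not conjugate to a power of $\sigma$. So the fixed vertex is unique, and $a,a^*$ lie in the same lift of $Q$. The two components are then homotopic in the interior of $Q$.

Otherwise, both lifts follow the unique axis of $h$, so they cross the same sequence of lines. Each such line bounds a lift of $Q$. By the first part of the proof, $a$ and $a^*$ cross it in the same boundary side, that is, between the same two consecutive lifts of points of $P$. Slide corresponding crossing points together within these intervals. Corresponding arcs then have the same endpoints and lie in the same simply connected region, so they are homotopic through its interior. Doing this over one period and projecting gives a homotopy that avoids $P$. ∎

Let $\Sigma^\circ$ be obtained from $\Sigma$ by removing small open discs around the points of $P$. By Lemma 12,
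$$\operatorname{cr}_{\Sigma^\circ}(\gamma)\le\#\{\text{crossings of }\gamma^*\}=\operatorname{cr}_\Sigma(\gamma).$$
So tightening $\gamma$ in $\Sigma^\circ$, by Section 4, also tightens it in $\Sigma$. The total cost is at most $n^2+n^2+7n^2=9n^2$. ∎

### 5.3 The torus

Reduce $\gamma$. Its components $\gamma_i$ then have nonzero homology classes $h_i\in\mathbb Z^2$. On the torus, we can remove the restriction on $\sigma$ in Lemma 11.

**Lemma 13.** Let $\gamma$ be a reduced multicurve on the torus, and let $c\in\mathbb Z^2$ be primitive. There is a simple closed curve of class $c$ that crosses each $\gamma_i$ exactly $|\det(c,h_i)|$ times.

*Proof.* Put $\|v\|=\sum_i|\det(v,h_i)|$. Every curve of class $c$ crosses $\gamma_i$ at least $|\det(c,h_i)|$ times. So it suffices to find a simple one that crosses $\gamma$ at most $\|c\|$ times.

Choose $d$ with $\det(c,d)=1$. Fix a closed curve $\rho$ of class $-d$, and let $K$ be its number of crossings with $\gamma$.

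For all large $M$, the primitive class $Mc+d$ is not, up to sign, the class of a loop of $\gamma$. By Lemma 11, it contains a simple curve $\sigma_M$ such that every arc of $\gamma$ in the complementary annulus joins the two boundary circles. Each $\gamma_i$ then crosses $\sigma_M$ always in the same direction. So $\sigma_M$ crosses $\gamma$ exactly $\|Mc+d\|\le M\|c\|+\|d\|$ times.

Smooth the crossings of $\sigma_M\cup\rho$, respecting orientations. We obtain disjoint simple closed curves of total class $Mc$. The noncontractible ones are parallel, so at least $M$ of them have class $c$. One of these crosses $\gamma$ at most
$$\|c\|+\frac{\|d\|+K}{M}$$
times. For large $M$ this is less than $\|c\|+1$. ∎

Group the components by *direction*, that is, by the primitive class $\pm c$ of which $h_i$ is a multiple. Let $n_c$ be the current number of crossings that involve a component of direction $c$. Then $n_c\le n$ and $\sum_c n_c\le2n$.

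A monotonic move never increases the number of crossings between two given components, or of a component with itself. So $n_c$ remains an upper bound on the number of crossings involving direction $c$ throughout.

We run one phase for each direction $c$. Let $\alpha$ be the set of components of that direction, with classes $h_i=\pm p_ic$, where $p_i\geq1$. Let $\beta$ be the set of the other components.

**Step 1: isolate $\alpha$.** Reduce $\gamma$ on the torus. Take $\sigma$ of class $c$ from Lemma 13, and form $N$ and $Q$. Then $Q$ is an annulus containing $\alpha$. Each $\gamma_j\in\beta$ meets $Q$ in $|\det(c,h_j)|$ arcs, all joining the two boundary circles.

**Step 2: remove the crossings of $\beta$ with itself from $Q$.** Reduce the system in $Q$.

Each arc $b$ of $\beta\cap Q$ is now simple. Indeed, $b$ is homotopic to a simple arc, and we may choose a cut of $Q$ disjoint from that arc. By Lemma 7 and the uniqueness of itineraries, an isotopy makes $b$ a strand of the resulting disc.

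Moreover, any other arc $b'$ of $\beta\cap Q$ crosses $b$ always in the same direction. Otherwise, in the disc obtained by cutting $Q$ along $b$, some strand of $b'$ would have both ends on one copy of $b$. This strand would either be nonsimple or bound an embedded bigon with $b$, and both are impossible in a reduced system.

So in the universal cover of $Q$, the lifts of the arcs of $\beta$ are simple and cross pairwise at most once. If they have a crossing, Lemma 3 gives a triangular face of their arrangement along the boundary. Its sides lie on lifts of two different arcs, and it projects to an embedded half-bigon $D$ of $Q$.

There is no endpoint in the interior of the base of $D$, and all strands of $D$ belong to $\alpha$. Thus every crossing in $D$ other than its tip involves $\alpha$. By Lemma 5, we can expel $D$ with at most $n_c$ flips.

Repeat Step 2 until the arcs of $\beta\cap Q$ are simple and disjoint. There are at most $n$ expulsions, and together they cost at most $n\,n_c$ flips.

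**Step 3: tighten in $Q$.** Now every crossing in $Q$ involves $\alpha$. By Section 4, the system in $Q$ can be tightened with at most $7n_c^2$ moves.

To bound the resulting number of crossings, choose a product structure on $Q$ in which the disjoint arcs of $\beta$ from Step 2 are cross-sections. Drawing the components of $\alpha$ as standard spirals in disjoint subannuli gives a homotopic system in $Q$ with
$$\sum_{\gamma_i\in\alpha}(p_i-1)+\sum_{\gamma_i\in\alpha,\ \gamma_j\in\beta}|\det(h_i,h_j)|$$
crossings. So after Step 3, at most this many crossings involve $\alpha$.

On the torus, each $\gamma_i\in\alpha$ has at least $p_i-1$ self-crossings by (F), and any two components $\gamma_i,\gamma_j$ cross at least $|\det(h_i,h_j)|$ times. Hence all of these lower bounds that involve a component of $\alpha$ are now attained. They remain attained in later phases, because all moves are monotonic. After the last phase, $\gamma$ is tight.

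**Cost.** The applications of Lemma 4 outside Step 3 cost at most $n^2$ moves in total. So the number of moves is at most
$$n^2+\sum_c\left(n\,n_c+7n_c^2\right)\le n^2+8n\sum_cn_c\le17n^2.$$
This completes the proof of Theorem 1. ∎
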